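\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathfrak H}
\newcommand{\sS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{{\partial\Omega}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator*{\slim}{s-lim}

\title{On the Wigner--Eisenbud expansion of the $R$-matrix:\\
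An exact convergence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a necessary and sufficient condition for the convergence of the Wigner--Eisenbud series of a coupled quantum system and compute its sum, which in general differs from the $R$-matrix by an explicit term. The deficiency indices may be infinite, and neither semiboundedness nor an ordering of extensions is assumed. The results are applied to Schr\"odinger and Dirac operators in any dimension, with a Lipschitz interface and bounded potentials that need not decay. In the first case we find the leading term of the truncation error, and in the second the correction that has to be added to the series.
\end{abstract}

\section{Introduction}

The $R$-matrix method of Wigner and Eisenbud \cite{WE}, see also \cite{LTh}, cuts a quantum system into a bounded internal part and an unbounded external part. The scattering matrix is then computed from the eigenvalues of an internal Hamiltonian and the boundary values of its eigenfunctions. The method rests on evaluating an eigenfunction expansion on the boundary, which is where such expansions are most likely to fail.

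An operator theoretic version was developed by Behrndt, Neidhardt, Racec, Racec and Wulf \cite{BNRRW}. The two parts are symmetric operators $A$ and $T$ with boundary triplets $\{\cH,\Gamma_0,\Gamma_1\}$, $\{\cH,\Upsilon_0,\Upsilon_1\}$ and Weyl functions $M$, $\tau$. The decoupled Hamiltonian $L_0=A_0\oplus T_0$, where $A_0$ has discrete spectrum, is compared with a coupled one, $\widetilde L$. With $Z=\sqrt{\imag\tau(\gl)}$, the Cayley transform of the scattering matrix of $\{\widetilde L,L_0\}$ is
\[
R(\gl)=-Z\bigl(M(\gl)+\real\tau(\gl)\bigr)^{-1}Z .
\]
Let $\gl_k$, $\psi_k$ be the eigenvalues and orthonormal eigenfunctions of the extension $A_\Theta$ given by $\Gamma_1f=\Theta\Gamma_0f$, where $\Theta=-\real\tau(\gl)$, and put
\[
R_r(\gl)=\sum_{|\gl_k|\le r}\frac{(\cdot,w_k)w_k}{\gl_k-\gl},\qquad w_k=Z\Gamma_0\psi_k .
\]
The main theorem of that paper, \cite[Theorem 5.5]{BNRRW}, asserts that
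\begin{equation}\label{WE}
R(\gl)=\lim_{r\to\infty}R_r(\gl)
\end{equation}
if the deficiency indices are finite, $A$ is semibounded, and $A_\Theta\le A_0$. The first assumption excludes partial differential operators and the second excludes Dirac operators.

The underlying formula for the scattering matrix \cite{BMN1} has since been extended to infinite deficiency indices, under a trace class condition in \cite{BMN2} and under a limiting absorption principle in \cite{MP}. The eigenfunction series has been studied in special situations. Levitin and Marletta \cite{LM} expand the matrix elements of the Neumann-to-Dirichlet map in Neumann eigenfunctions. For the Dirac equation, Szmytkowski and Hinze \cite{SH}, following Rosenthal \cite{Ro}, found that the series misses the $R$-matrix by a constant. A formal three-dimensional version is in \cite{Sz}, and a proof for radial equations was given by Stasi\'nska \cite{St}.

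The aim of this paper is to remove all three assumptions and to decide exactly when the expansion holds. For infinite deficiency indices we supplement the discreteness of $\sigma(A_0)$ by compactness of the $\gamma$-field, so that $A_\Theta$ still has discrete spectrum. Our main result, Theorem~\ref{main}, states that $R_r(\gl)$ converges weakly if and only if
\[
C(\gl)=\wlim_{y\to\infty}Z\real\bigl[(\Theta-M(iy))^{-1}\bigr]Z
\]
exists and $r^{-1}\sum_{|\gl_k|\le r}\sgn(\gl_k)(\cdot,w_k)w_k$ tends weakly to zero. In that case
\begin{equation}\label{WEC}
R(\gl)=C(\gl)+\lim_{r\to\infty}R_r(\gl).
\end{equation}
Both conditions hold if $(\Theta-M(iy))^{-1}$ has a weak limit. They cannot be omitted, since there is an internal system for which the series diverges for every $\Theta$.

For finite deficiency indices it follows that \eqref{WE} holds for all external systems if and only if $M(iy)^{-1}\to0$. For semibounded $A$ this means that $A_0$ is the Friedrichs extension. In particular, the condition $A_\Theta\le A_0$ is not sufficient, and \cite[Theorem 5.5]{BNRRW} has to be corrected; see Example~\ref{counter}. The applications in \cite{BNRRW} use the Friedrichs extension and are not affected.

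We verify the criterion in $\R^d$, $d\ge1$, with a bounded Lipschitz domain as internal region and without any decay of the potential. For Schr\"odinger operators with bounded measurable coefficients, \eqref{WE} holds in trace norm, and the scattering matrices built from finitely many Neumann eigenfunctions converge as well. For $-\Delta+V$ the error in \eqref{WE} has exact order $r^{-1/2}$, and we find its leading term. For Dirac operators, \eqref{WEC} holds in trace norm with
\[
C(\gl)=Z\,\Theta(I+\Theta^2)^{-1}Z .
\]
This establishes a correction of Szmytkowski--Hinze type without separation of variables.

Section~\ref{s2} collects facts on generalized boundary triplets. Section~\ref{s3} treats eigenfunction expansions of Weyl functions by Tauberian arguments, and Section~\ref{s4} supplies the scattering theory we need. The main theorem and its abstract consequences are proved in Section~\ref{s5}. Differential operators are studied in Section~\ref{s6}.

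\section{Generalized boundary triplets and Weyl functions}\label{s2}

All Hilbert spaces are separable. We write $[\cH]$ for the bounded operators in $\cH$ and $\sS_p$ for the Schatten classes. ``Invertible'' means boundedly invertible. The following notion is due to Derkach and Malamud \cite{DM95}; see also \cite[Section 2.1]{BMN2}.

\begin{defn}
Let $A_*$ be an operator in a Hilbert space $\sH$. A \emph{generalized boundary triplet} $\{\cH,\Gamma_0,\Gamma_1\}$ for $A_*$ consists of a Hilbert space $\cH$ and linear maps $\Gamma_0,\Gamma_1:\dom A_*\to\cH$ such that $\Gamma_0$ is surjective, $A_0:=A_*\upharpoonright\ker\Gamma_0$ is selfadjoint, and
\[
(A_*f,g)-(f,A_*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),\qquad f,g\in\dom A_* .
\]
\end{defn}

The underlying symmetric operator is $A=(A_*)^*$. The \emph{ordinary} triplets used in \cite{BNRRW} are the case where $A_*=A^*$ and $(\Gamma_0,\Gamma_1)$ maps onto $\cH\oplus\cH$.

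For $z\in\rho(A_0)$ the map $\Gamma_0$ is a bijection of $\ker(A_*-z)$ onto $\cH$. Its inverse $\gamma(z)$ is the \emph{$\gamma$-field}, and $M(z)=\Gamma_1\gamma(z)$ is the \emph{Weyl function}. Both are bounded, and for $z,w\in\rho(A_0)$
\begin{gather}
\gamma(\bar z)^*=\Gamma_1(A_0-z)^{-1},\qquad
\gamma(z)-\gamma(w)=(z-w)(A_0-z)^{-1}\gamma(w),\label{gam}\\
M(z)-M(w)^*=(z-\bar w)\gamma(w)^*\gamma(z).\label{weyl}
\end{gather}
In particular $\imag M(z)$ is nonnegative and injective for $\imag z>0$. Let $E_0$ be the spectral measure of $A_0$. By \eqref{gam} and \eqref{weyl},
\begin{equation}\label{rep}
M(z)-M(w)=\int_\R\Bigl(\frac1{t-z}-\frac1{t-w}\Bigr)d\Xi(t),
\end{equation}
where, for bounded Borel sets $\Delta$,
\[
\Xi(\Delta)=\gamma(i)^*(I+A_0^2)E_0(\Delta)\gamma(i)=\bigl(\Gamma_1E_0(\Delta)\bigr)\bigl(\Gamma_1E_0(\Delta)\bigr)^* .
\]
By Fatou's theorem the absolutely continuous part of $(\Xi(\cdot)h,h)$ has density $\pi^{-1}\imag(M(\gl+i0)h,h)$.

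\begin{defn}
The triplet is \emph{confined} if $(A_0-i)^{-1}$ and $\gamma(i)$ are compact. An operator $\Theta=\Theta^*\in[\cH]$ is \emph{admissible} if $\Theta-M(z)$ is invertible for some $z\in\rho(A_0)$. We put
\[
A_\Theta=A_*\upharpoonright\ker(\Gamma_1-\Theta\Gamma_0),\qquad N_\Theta(z)=(\Theta-M(z))^{-1}.
\]
\end{defn}

The symbol $A_0$ always refers to $\ker\Gamma_0$, never to $\Theta=0$. If $\dim\cH<\infty$, every $\Theta$ is admissible, and ``confined'' just means that $\sigma(A_0)$ is discrete.

\begin{lem}\label{krein}
Let $\Theta$ be admissible. Then $A_\Theta$ is selfadjoint, and $z\in\rho(A_0)$ lies in $\rho(A_\Theta)$ if and only if $\Theta-M(z)$ is invertible. For such $z$,
\begin{equation}\label{kf}
(A_\Theta-z)^{-1}=(A_0-z)^{-1}+\gamma(z)N_\Theta(z)\gamma(\bar z)^* .
\end{equation}
Moreover, $\{\cH,\Theta\Gamma_0-\Gamma_1,\Gamma_0\}$ is a generalized boundary triplet with $\gamma$-field $\gamma_\Theta=\gamma N_\Theta$ and Weyl function $N_\Theta$, and $\Theta+K$ is admissible for every compact $K=K^*$. If the original triplet is confined, then $\sigma(A_\Theta)$ is discrete.
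\end{lem}

\begin{proof}
The new maps satisfy Green's identity, so $A_\Theta$ is symmetric. Also $(\Theta\Gamma_0-\Gamma_1)\gamma(z)=\Theta-M(z)$. If this operator is invertible, then by \eqref{gam} the right side of \eqref{kf} is a right inverse of $A_\Theta-z$, and the same holds at $\bar z$. Hence $A_\Theta$ is selfadjoint, $z\in\rho(A_\Theta)$, and the new maps form a generalized boundary triplet. Conversely, for $z\in\rho(A_0)\cap\rho(A_\Theta)$ both $\Gamma_0$ and $\Theta\Gamma_0-\Gamma_1$ map $\ker(A_*-z)$ bijectively onto $\cH$, so $\Theta-M(z)$ is invertible. The operator $\Theta+K-M(i)$ is Fredholm of index zero, and it is injective because $\imag M(i)$ is. The last assertion follows from \eqref{kf}.
\end{proof}

\begin{lem}\label{weak}
Let $X_r\in[\cH]$ be a bounded family converging weakly to $X$.
\begin{itemize}
\item[\rm(i)] If $Y$ is compact, then $YX_rY^*\to YXY^*$ in norm. If $Y\in\sS_2$, the convergence holds in trace norm.
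\item[\rm(ii)] If $K$ is compact and $I-KX$ is invertible, then so is $I-KX_r$ for large $r$, and $X_r(I-KX_r)^{-1}\to X(I-KX)^{-1}$ boundedly and weakly.
\end{itemize}
\end{lem}

\begin{proof}
For (i), approximate $Y$ by operators of finite rank. For (ii), write $K=K_1K_2$ with compact factors. Then $K_2X_rK_1$ converges in norm, $K_2X_r$ converges strongly, and $I-K_2XK_1$ is invertible. Now use
\[
X_r(I-KX_r)^{-1}=X_r+X_rK_1(I-K_2X_rK_1)^{-1}K_2X_r.\qedhere
\]
\end{proof}

\section{Expansions in eigenfunctions without semiboundedness}\label{s3}

We begin with a scalar lemma. Part (i) is a variant of Tauber's second theorem. Part (ii) is a form of the converse of Fatou's theorem, cf.\ Loomis \cite{Lo}. The absolutely convergent case is the Kac class, whose role in extension theory is studied in \cite{HLS}.

\begin{lem}\label{tauber}
Let $\mu\ge0$ be a measure with $\int(1+t^2)^{-1}d\mu<\infty$, let $a\in\R$, and put
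\[
n(z)=a+\int_\R\Bigl(\frac1{t-z}-\frac{1_{\{|t|>1\}}}{t}\Bigr)d\mu(t),\qquad
n_r(z)=\int_{|t|\le r}\frac{d\mu(t)}{t-z}
\]
for $z\notin\operatorname{supp}\mu$.
\begin{itemize}
\item[\rm(i)] $n_r(z)$ converges as $r\to\infty$ if and only if $c=\lim_{y\to\infty}\real n(iy)$ exists in $\R$ and $\int_{|t|\le r}\sgn t\,d\mu=o(r)$. In that case $n(z)=c+\lim n_r(z)$.
\item[\rm(ii)] If $n(iy)\to\zeta\in\C$, then $\mu((0,r])/r$ and $\mu([-r,0))/r$ tend to $\imag\zeta/\pi$. Hence {\rm(i)} applies with $c=\real\zeta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $\phi(v)=(1+v^2)^{-1}$ and
\[
s(r)=\int_{1<|t|\le r}\frac{d\mu}t,\quad
b(r)=\int_{1<|t|\le r}\sgn t\,d\mu,\quad
\tilde s(y)=\int_0^\infty\phi(u/y)\,ds(u).
\]
Then $n_r(z)=n(z)-a+s(r)+o(1)$ and $\real n(iy)=a-\tilde s(y)+o(1)$. So we must show that $s\to\ell$ if and only if $\tilde s\to\ell$ and $b(r)=o(r)$.

If $s\to\ell$, integration by parts gives $\tilde s(y)=-\int_0^\infty s(yv)\phi'(v)\,dv\to\ell$ and $b(r)=rs(r)-\int_0^rs(u)\,du=o(r)$. Conversely, let $b(r)=o(r)$. The function $\kappa(v)=(1_{\{v\le1\}}-\phi(v))/v$ is smooth apart from a jump $-1$ at $v=1$, and its pointwise derivative satisfies $\int_0^\infty v|\kappa'(v)|\,dv<\infty$. Since $|b(rv)|\le Crv$, dominated convergence gives
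\[
s(r)-\tilde s(r)=\frac1r\int_0^\infty\kappa(u/r)\,db(u)
=\frac{b(r)}r-\int_0^\infty\frac{b(rv)}r\,\kappa'(v)\,dv\longrightarrow0 .
\]

(ii) The Nevanlinna functions $z\mapsto n(rz)$ converge to $\zeta$ on the positive imaginary axis, and hence, by normality, locally uniformly in the upper half-plane. Their measures $r^{-1}\mu(r\,\cdot)$ therefore converge vaguely to the measure of the constant function $\zeta$. This is $\pi^{-1}\imag\zeta\,dt$, which has no atoms.
\end{proof}

For the rest of this section the triplet is confined and $\Theta$ is admissible. Let $\{\psi_k\}$ be an orthonormal basis with $A_\Theta\psi_k=\gl_k\psi_k$, and set
\begin{equation}\label{Wr}
W_r(z)=\sum_{|\gl_k|\le r}\frac{(\cdot,\Gamma_0\psi_k)\Gamma_0\psi_k}{\gl_k-z},\qquad z\in\rho(A_\Theta).
\end{equation}
Whenever the limit exists, we write
\[
D_\Theta=\wlim_{y\to+\infty}N_\Theta(iy).
\]

\begin{prop}\label{expand}
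Let $Z=Z^*\in[\cH]$, $w_k=Z\Gamma_0\psi_k$ and $z\in\rho(A_\Theta)$.
\begin{itemize}
\item[\rm(i)] $ZW_r(z)Z$ converges weakly if and only if
\begin{equation}\label{crit}
\begin{gathered}
C=\wlim_{y\to\infty}Z\real N_\Theta(iy)Z\quad\text{exists, and}\\
\wlim_{r\to\infty}\frac1r\sum_{|\gl_k|\le r}\sgn(\gl_k)(\cdot,w_k)w_k=0 .
\end{gathered}
\end{equation}
In that case $ZN_\Theta(z)Z=C+\wlim ZW_r(z)Z$.
\item[\rm(ii)] If $D_\Theta$ exists, then \eqref{crit} holds with $C=Z(\real D_\Theta)Z$, and
\begin{equation}\label{dens}
\wlim_{r\to\infty}\frac1r\sum_{0<\pm\gl_k\le r}(\cdot,w_k)w_k=\frac1\pi Z(\imag D_\Theta)Z .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Apply \eqref{rep} to the triplet of Lemma~\ref{krein}. It shows that, for $h\in\cH$, the function $n(z)=(N_\Theta(z)Zh,Zh)$ is as in Lemma~\ref{tauber}, with $\mu=\sum_k|(h,w_k)|^2\delta_{\gl_k}$. The claims follow by polarization and the uniform boundedness principle.
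\end{proof}

If $W_r(z)$ converges weakly, we say that \emph{the series for $\Theta$ converges}, and we denote the constant $N_\Theta(z)-\wlim W_r(z)$ by $C_\Theta$. The sufficient condition in (ii) becomes necessary once convergence is required to be stable.

\begin{prop}\label{stable}
Let $K$ range over the compact selfadjoint operators.
\begin{itemize}
\item[\rm(i)] $D_\Theta$ exists if and only if the series for $\Theta+K$ converges, with $C_{\Theta+K}$ uniformly bounded, for all $K$ of sufficiently small norm.
\item[\rm(ii)] $D_\Theta=0$ if and only if the series for $\Theta+K$ converges with $C_{\Theta+K}=0$ for all $K$. In that case $D_{\Theta+K}=0$ for all $K$.
\end{itemize}
\end{prop}

\begin{proof}
We have $N_{\Theta+K}=N_\Theta(I+KN_\Theta)^{-1}$. If $D_\Theta$ exists and $I+KD_\Theta$ is invertible, Lemma~\ref{weak} gives $D_{\Theta+K}=D_\Theta(I+KD_\Theta)^{-1}$. With Proposition~\ref{expand} this proves both ``only if'' statements and the last assertion.

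Conversely, fix $h\in\cH$ and put $n(z)=(N_\Theta(z)h,h)$ and $K=s(\cdot,h)h$, with $s$ real and small. Then $(N_{\Theta+K}h,h)=n/(1+sn)$, so
\[
c(s):=(C_{\Theta+K}h,h)=\lim_{y\to\infty}\real\frac{n(iy)}{1+sn(iy)} .
\]
If $n(iy)$ were unbounded as $y\to\infty$, we would get $c(s)=1/s$ for $s\ne0$, although $c$ is bounded. So $n(iy)$ is bounded. Each cluster value $\zeta$ satisfies $c(s)=\real(\zeta/(1+s\zeta))$ for small $s$, whence
\[
c(0)=\real\zeta,\qquad c'(0)=(\imag\zeta)^2-(\real\zeta)^2 .
\]
As $\imag\zeta\ge0$, this determines $\zeta$, and $\zeta=0$ if $c\equiv0$. Polarization finishes the proof.
\end{proof}

\begin{prop}\label{diverge}
There is a densely defined simple symmetric operator with deficiency indices $(1,1)$ and a confined ordinary triplet for which the series diverges for every $\Theta\in\R$.
\end{prop}

\begin{proof}
Let $(\epsilon_k)_{k\ge1}$ be the sequence $1,1,-1,-1,\dots$ of period four, and put
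\[
M(z)=\sum_{k\ge1}\frac{\epsilon_kz}{\epsilon_kk!-z}=\sum_{k\ge1}\Bigl(\frac{k!}{\epsilon_kk!-z}-\epsilon_k\Bigr).
\]
This is a meromorphic Nevanlinna function with $M(iy)/y\to0$ and $y\imag M(iy)\to\infty$. Every such function is the Weyl function of an ordinary triplet for a densely defined simple symmetric operator, with $\sigma(A_0)$ discrete \cite{LT,DM91}. For $y_j=j!\sqrt j$ we have $M(iy_j)=-\sum_{k\le j}\epsilon_k+O(j^{-1/2})$. So $0$, $-1$ and $-2$ are cluster values of $M(iy)$. For every $\Theta$, the function $N_\Theta(iy)$ thus has two distinct real cluster values, and \eqref{crit} fails for $Z\neq0$.
\end{proof}

\section{Scattering theory and representation of the $S$-matrix}\label{s4}

The formula of this section is that of \cite{BMN1,BMN2,MP}. We need it on the set where the boundary values exist, without further hypotheses. We therefore include a proof, which follows the classical stationary scheme, cf.\ \cite[Chapter 5]{Y}.

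Let $\Theta$ be admissible for an arbitrary generalized triplet, and write $N=N_\Theta$. By \eqref{gam} and \eqref{kf}, the closed span of the spaces $\ran\gamma(z)$, $z\notin\R$, reduces $A_0$ and $A_\Theta$, and the two operators agree on its complement. No scattering takes place on that complement, and we always discard it. Then $\ran\gamma(i)$ is cyclic for both operators.

Let $\Lambda\subset\R$ be a Borel set on which the strong limits $M(\gl\pm i0)$ and $N_\pm(\gl)=N(\gl\pm i0)$ exist. Put
\[
Z(\gl)=\sqrt{\imag M(\gl+i0)},\qquad \cH_\gl=\overline{\ran Z(\gl)} .
\]
Let $P_0$ and $P_1$ be the absolutely continuous spectral projections of $A_0$ and $A_\Theta$ for the set $\Lambda$.

\begin{thm}\label{scat}
The wave operators $W_\pm=\slim_{t\to\pm\infty}e^{itA_\Theta}e^{-itA_0}P_0$ exist and have range $\ran P_1$. The space $L^2(\Lambda,d\gl,\cH_\gl)$ is a spectral representation of $A_0\upharpoonright\ran P_0$ in which $W_+^*W_-$ is multiplication by
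\[
S(\gl)=I+2iZ(\gl)N_+(\gl)Z(\gl).
\]
\end{thm}

\begin{proof}
On $\Lambda$, the operator $N_\pm$ is the inverse of $\Theta-M(\gl\pm i0)$. Hence
\begin{equation}\label{imN}
\imag N_+=N_+Z^2N_-=N_-Z^2N_+ .
\end{equation}
By uniform boundedness, $\Lambda$ is the union of the sets
\[
\Lambda_j=\bigl\{\gl\in\Lambda\cap[-j,j]:\ \|M(\gl+i\eps)\|+\|N(\gl+i\eps)\|\le j\text{ for }0<\eps\le1\bigr\}.
\]
For $h\in\cH$ and a bounded Borel function $\varphi$ vanishing outside some $\Lambda_j$, put $\omega(\gl)=\sqrt\pi(\gl-i)\varphi(\gl)$ and
\[
J_0(\varphi h)=\omega(A_0)P_0\gamma(i)h,\qquad J_1(\varphi h)=\omega(A_\Theta)P_1\gamma_\Theta(i)h .
\]
Extend $J_0,J_1$ linearly. By cyclicity their ranges are dense in $\ran P_0$ and $\ran P_1$. By Fatou's theorem and \eqref{imN},
\[
\|J_0u\|^2=\int\|Zu\|^2d\gl,\qquad \|J_1u\|^2=\int\|ZN_\pm u\|^2d\gl .
\]
Thus $UJ_0u=Zu$ and $U_\pm J_1u=ZN_\pm u$ define unitary maps of $\ran P_0$ and $\ran P_1$ onto $L^2(\Lambda,d\gl,\cH_\gl)$, and $U$ diagonalizes $A_0$. We show that $W_\pm=U_\pm^*U$ on $\ran P_0$.

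Let $f=J_0(\varphi h)$, $g=J_1(\psi k)$ and $F(t)=(e^{-itA_0}f,e^{-itA_\Theta}g)$. Green's identity gives $F'(t)=-i(\Gamma_1e^{-itA_0}f,\Gamma_0e^{-itA_\Theta}g)$. By \eqref{gam},
\[
\Gamma_1e^{-itA_0}f=\pi^{-1/2}\int e^{-it\gl}\varphi(\gl)Z(\gl)^2h\,d\gl ,
\]
which is square integrable in $t$. The same argument, for the triplet of Lemma~\ref{krein}, applies to $\Gamma_0e^{-itA_\Theta}g$. So the limits $F(\pm\infty)$ exist. They equal the Abel limits, and Plancherel's theorem gives
\begin{equation}\label{abel}
F(\pm\infty)=\lim_{\eps\downarrow0}\frac\eps\pi\int\bigl((A_0-z)^{-1}f,(A_\Theta-z)^{-1}g\bigr)d\gl,\qquad z=\gl\pm i\eps .
\end{equation}

Split $x=\gamma(i)h$ into its absolutely continuous and singular parts $x_a$, $x_s$ with respect to $A_0$, so that $f=\omega(A_0)x_a$. With the Poisson kernel $p_\eps$,
\begin{multline*}
\frac\eps\pi\int\bigl\|(A_0-z)^{-1}(\omega(A_0)-\omega(\gl))x_a\bigr\|^2d\gl\\
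=\iint p_\eps(t-\gl)|\omega(t)-\omega(\gl)|^2\,d\gl\,d(E_0(t)x_a,x_a)\longrightarrow0,
\end{multline*}
because almost every $t$ is a Lebesgue point of $\omega$. Next, $\eps\|(A_0-z)^{-1}x_s\|^2\to0$ for a.e.\ $\gl$. For $\eps\le1/2$ this quantity is bounded on $\Lambda_j$, since
\[
(A_0-z)^{-1}x=\frac{\gamma(z)h-x}{z-i},\qquad \eps\gamma(z)^*\gamma(z)=\imag M(\gl+i\eps).
\]
Together these facts yield
\[
\sqrt{\eps/\pi}\,(A_0-z)^{-1}f-\sqrt\eps\,\varphi(\gl)\gamma(z)h\longrightarrow0\quad\text{in }L^2(\R,d\gl,\sH).
\]
The analogous relation holds for $g$, with $\psi(\gl)\gamma(z)N(z)k$. Inserting both in \eqref{abel} gives
\[
F(\pm\infty)=\int\varphi\bar\psi\,(Z^2h,N_\pm k)\,d\gl=(Uf,U_\pm g).
\]
So $P_1e^{itA_\Theta}e^{-itA_0}\to U_\pm^*U$ weakly on $\ran P_0$. The limit is isometric, so $e^{itA_\Theta}e^{-itA_0}$ converges to it strongly there. Finally, $ZN_+=(I+2iZN_+Z)ZN_-$ by \eqref{imN}, which identifies $U_+U_-^*$.
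\end{proof}

\section{Scattering in coupled systems}\label{s5}

\subsection{Expansion of the $R$-matrix}

The \emph{internal system} is a confined triplet $\{\cH,\Gamma_0,\Gamma_1\}$ for $A_*$. An \emph{external system} is a generalized triplet $\{\cH,\Upsilon_0,\Upsilon_1\}$ for an operator $T_*$, with $T_0=T_*\upharpoonright\ker\Upsilon_0$, $\gamma$-field $\gamma_T$ and Weyl function $\tau$, such that $M(z)+\tau(z)$ is invertible for some $z\in\rho(A_0)\cap\rho(T_0)$. This is automatic for an ordinary triplet, since then $\imag\tau(i)$ is uniformly positive.

Restrict $A_*\oplus T_*$ by the condition $\Gamma_0f=\Upsilon_0g$. The maps $\Gamma_0f$ and $\Gamma_1f+\Upsilon_1g$ form a generalized triplet for this restriction. Its Weyl function is $M+\tau$, and the parameter $0$ is admissible. The two associated selfadjoint operators are $L_0=A_0\oplus T_0$ and
\[
\widetilde L=(A_*\oplus T_*)\upharpoonright\{f\oplus g:\ \Gamma_0f=\Upsilon_0g,\ \Gamma_1f+\Upsilon_1g=0\}.
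\]
Let $\Lambda$ be the set of real $\gl\in\rho(A_0)$ at which $\tau$ and $(M+\tau)^{-1}$ have strong limits at $\gl\pm i0$. It has full measure if $\dim\cH<\infty$, and more generally in the situation of Proposition~\ref{local}. Write $\tau(\gl)=\tau(\gl+i0)$ and $Z=\sqrt{\imag\tau(\gl)}$. By Theorem~\ref{scat}, the system $\{\widetilde L,L_0\}$ is complete on $\Lambda$, with scattering matrix
\begin{equation}\label{S}
S(\gl)=I-2iZ\bigl(M(\gl)+\tau(\gl)\bigr)^{-1}Z\quad\text{in }\overline{\ran Z}.
\end{equation}
We use this representative for every $\gl\in\Lambda$. Where $I+S(\gl)$ is invertible, the \emph{$R$-matrix} is $R(\gl)=i(I-S(\gl))(I+S(\gl))^{-1}$.

\begin{thm}\label{main}
Let $\gl\in\Lambda$ be such that $M(\gl)+\real\tau(\gl)$ is invertible, and put $\Theta=-\real\tau(\gl)$. Then $R(\gl)$ exists, $A_\Theta$ is selfadjoint with discrete spectrum, and $\gl\in\rho(A_\Theta)$. Let $\gl_k$, $\psi_k$ be its eigenvalues and orthonormal eigenfunctions, and set
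\[
w_k=Z\Gamma_0\psi_k,\qquad R_r(\gl)=\sum_{|\gl_k|\le r}\frac{(\cdot,w_k)w_k}{\gl_k-\gl}.
\]
\begin{itemize}
\item[\rm(i)] $R_r(\gl)$ converges weakly as $r\to\infty$ if and only if
\[
C(\gl)=\wlim_{y\to\infty}Z\real N_\Theta(iy)Z
\]
exists and $r^{-1}\sum_{|\gl_k|\le r}\sgn(\gl_k)(\cdot,w_k)w_k\to0$ weakly. In that case
\begin{equation}\label{Rmain}
R(\gl)=C(\gl)+\lim_{r\to\infty}R_r(\gl).
\end{equation}
\item[\rm(ii)] If $D_\Theta$ exists, then \eqref{Rmain} holds with $C(\gl)=Z(\real D_\Theta)Z$.
\item[\rm(iii)] If $D_\Theta$ exists and $\imag\tau(\gl)$ is compact (of trace class), then \eqref{Rmain} and
\[
S(\gl)=\lim_{r\to\infty}\bigl(i-C(\gl)-R_r(\gl)\bigr)\bigl(i+C(\gl)+R_r(\gl)\bigr)^{-1}
\]
hold in operator norm (respectively, in trace norm).
\end{itemize}
\end{thm}

\begin{proof}
The parameter $\Theta$ is admissible by assumption, so Lemma~\ref{krein} gives the statements on $A_\Theta$. Put $N=N_\Theta(\gl)$ and $R=ZNZ=R^*$. We have
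\[
-(M(\gl)+\tau(\gl))=N^{-1}-iZ^2,\qquad Z(I-iR)=(N^{-1}-iZ^2)NZ .
\]
Thus \eqref{S} gives $(S(\gl)-I)(I-iR)=2iR$, that is, $S(\gl)=(i-R)(i+R)^{-1}$. Hence $R(\gl)$ exists and equals $ZN_\Theta(\gl)Z$. Since $R_r(\gl)=ZW_r(\gl)Z$, parts (i) and (ii) follow from Proposition~\ref{expand}.

If $D_\Theta$ exists, then $W_r(\gl)$ itself converges weakly, and it is bounded by the uniform boundedness principle. Lemma~\ref{weak}(i) gives the first claim of (iii). The second follows from the resolvent identity for the selfadjoint operators $C(\gl)+R_r(\gl)$ and $R(\gl)$.
\end{proof}

By Proposition~\ref{diverge} there is an internal system for which $R_r(\gl)$ diverges for every external system and every such $\gl$ with $Z\ne0$. We next describe the internal systems for which the uncorrected formula \eqref{WE} is always right.

\begin{cor}\label{exact}
For an admissible $\Theta$ the following are equivalent.
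\begin{itemize}
\item[\rm(a)] $R(\gl)=\wlim R_r(\gl)$ for every external system and every $\gl$ as in Theorem~\ref{main} for which $\Theta+\real\tau(\gl)$ is compact.
\item[\rm(b)] $D_\Theta=0$.
\end{itemize}
For an ordinary triplet with $\dim\cH<\infty$, condition {\rm(b)} means $M(iy)^{-1}\to0$. If in addition $A$ is semibounded from below, it holds if and only if $A_0$ is the Friedrichs extension, and otherwise \eqref{WE} fails whenever $\imag\tau(\gl)$ is invertible.
\end{cor}

\begin{proof}
Proposition~\ref{stable}(ii) and Theorem~\ref{main} show that (b) implies (a). For the converse let $K=K^*$ be compact. Take $T_*=-i\,d/dx$ on $H^1(\R\setminus\{0\};\cH)$, with
\[
\Upsilon_0g=\frac{g(0+)+g(0-)}{\sqrt2},\qquad
\Upsilon_1g=i\,\frac{g(0+)-g(0-)}{\sqrt2}-(\Theta+K)\Upsilon_0g .
\]
This is an ordinary triplet with $\tau\equiv i-\Theta-K$ in the upper half-plane. Every real $\gl\in\rho(A_0)\cap\rho(A_{\Theta+K})$ is as in Theorem~\ref{main}, with $Z=I$. So (a) gives $C_{\Theta+K}=0$, and Proposition~\ref{stable}(ii) gives (b). If $\dim\cH<\infty$, that proposition also shows that (b) does not depend on $\Theta$, and we may take $\Theta=0$.

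Now let $\dim\cH<\infty$ and let $A$, hence every $A_\Theta$, be semibounded from below. Then the three statements
\[
N_\Theta=\lim_{r\to\infty}W_r,\qquad D_\Theta=0,\qquad \lim_{x\to-\infty}N_\Theta(x)=0
\]
are equivalent. Indeed, the first forces $\sum_k\|\Gamma_0\psi_k\|^2/(1+|\gl_k|)<\infty$ and implies the others by dominated convergence. The second implies the first by Proposition~\ref{expand}. The third implies the first by monotone convergence in \eqref{rep}, written for $N_\Theta$. By \cite{DM91}, $A_0$ is the Friedrichs extension if and only if $(M(x)h,h)\to-\infty$ as $x\to-\infty$ for all $h\ne0$. As $M$ is monotone and $\dim\cH<\infty$, this means $M(x)^{-1}\to0$. Finally, if $Z$ is invertible, \eqref{WE} is the first of the three statements for $\Theta=-\real\tau(\gl)$.
\end{proof}

\subsection{Local external systems and a single internal Hamiltonian}

We call an external system \emph{local} if $\gamma_T(i)$ is compact and $\Upsilon_1E_{T_0}(\Delta)\in\sS_2$ for all bounded intervals $\Delta$. This always holds if $\dim\cH<\infty$.

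\begin{prop}\label{local}
Let the external system be local. For a.e.\ $\gl\in\R$ the limits $\tau(\gl\pm i0)$ exist in norm, $\tau(\gl)-\tau(i)$ is compact, $\imag\tau(\gl)\in\sS_1$, and $M(\gl)+\tau(\gl)$ is invertible. In particular, $\Lambda$ has full measure. At these points $R(\gl)$ exists if and only if $\ker(M(\gl)+\real\tau(\gl))=\{0\}$, and then Theorem~\ref{main} applies.
\end{prop}

\begin{proof}
We use the following theorem \cite[Section 6.1]{Y}: if $G\in\sS_2$, then for a.e.\ $\gl$ the function $G(T_0-z)^{-1}G^*$ has limits in $\sS_2$ at $\gl\pm i0$, and their imaginary parts belong to $\sS_1$. Take $G=\Upsilon_1E_{T_0}(\Delta)$ with $\Delta$ open. By \eqref{rep}, $\tau(z)-G(T_0-z)^{-1}G^*$ is holomorphic across $\Delta$ and selfadjoint on it. This gives the limits of $\tau$, and
\begin{equation}\label{imtau}
\imag\tau(\gl)=\imag\bigl(G(T_0-\gl-i0)^{-1}G^*\bigr)\in\sS_1\quad\text{for a.e. }\gl\in\Delta .
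\end{equation}
By \eqref{weyl}, $\tau(\gl)-\tau(i)$ and $M(\gl)-M(i)$ are compact. So, with $Q=M+\tau$, the operator $Q(\gl)$ is Fredholm of index zero.

Fix an orthonormal basis $\{e_j\}$ of $\cH$. Since $-Q^{-1}$ is a Nevanlinna function, for a.e.\ $\gl$ all entries $(Q(\gl+i\eps)^{-1}e_j,e_l)$ have finite limits. For such $\gl$ choose a finite sum $F=\sum c_{jl}(\cdot,e_j)e_l$ such that $Q(\gl)+F$ is invertible. Then $B=(Q(\gl+i\eps)+F)^{-1}$ stays bounded as $\eps\downarrow0$, and so does
\[
Q(\gl+i\eps)^{-1}=B+BFB+BF\,Q(\gl+i\eps)^{-1}FB .
\]
Hence $Q(\gl)$ is invertible.

The operator $M(\gl)+\real\tau(\gl)$ is also Fredholm of index zero, so it is invertible if it is injective. If it annihilates $h\ne0$, then $Q(\gl)h=iZ^2h$. Thus $Zh\ne0$ and $S(\gl)Zh=-Zh$.
\end{proof}

The Hamiltonian in Theorem~\ref{main} depends on the energy. This can be avoided by using the form of the collision matrix familiar from \cite{LTh}. For infinitely many channels the point is to show that truncation is stable.

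\begin{thm}\label{single}
Let the external system be local, and let $\Theta$ be a fixed admissible operator for which $D_\Theta$ exists. Assume that either
\begin{itemize}
\item[\rm(a)] $\Theta+\tau(i)$ is compact, or
\item[\rm(b)] $A_\Theta$ is semibounded from below, $D_\Theta=0$, and $\Theta+\tau(i)$ is the sum of a nonpositive and a compact operator.
\end{itemize}
Put $X_r=\real D_\Theta+W_r(\gl)$, with $W_r$ from \eqref{Wr}. Then for a.e.\ $\gl$, in trace norm,
\begin{equation}\label{Sr}
S(\gl)-I=\lim_{r\to\infty}2iZX_r\bigl(I-(\Theta+\tau(\gl))X_r\bigr)^{-1}Z .
\end{equation}
\end{thm}

The operator $\Theta=-\real\tau(i)$ is always admissible and satisfies (a), because $\imag\tau(i)$ is compact.

\begin{proof}
Let $\gl\in\rho(A_\Theta)$ be as in Proposition~\ref{local}, and put $K=\Theta+\tau(\gl)$ and $N=N_\Theta(\gl)$. Then $X_r\to N$ weakly. The operator $I-KN=-Q(\gl)N$ is invertible, and $N(I-KN)^{-1}=-Q(\gl)^{-1}$. Since $Z\in\sS_2$, it suffices to show that $X_r(I-KX_r)^{-1}\to N(I-KN)^{-1}$ boundedly and weakly. In case (a) this is Lemma~\ref{weak}(ii).

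In case (b) write $K=-B^2+K'$ with $B=B^*$ and $K'$ compact. For large $r$ we have $X_r=F+X_r^+$, where $F$ is the finite sum over $\gl_k<\gl$. The operators $X_r^+\ge0$ increase and are bounded, so they converge strongly. Now
\[
I-KX_r=I+B^2X_r^++K_r,\qquad K_r=B^2F-K'X_r ,
\]
and $K_r$ converges in norm to a compact operator $K_\infty$. The operators
\[
G_r=(I+B^2X_r^+)^{-1}=I-B(I+BX_r^+B)^{-1}BX_r^+
\]
converge strongly to $G=(I+B^2(N-F))^{-1}$. Therefore $I+G_rK_r$ converges in norm to the invertible operator $I+GK_\infty=G(I-KN)$. It follows that $(I-KX_r)^{-1}=(I+G_rK_r)^{-1}G_r$ converges boundedly and strongly to $(I-KN)^{-1}$.
\end{proof}

\section{Scattering systems of differential operators}\label{s6}

\subsection{Ordinary differential operators}

\begin{exa}\label{counter}
Let $A_*=-d^2/dx^2$ on $\{f\in H^2(0,1):f(1)=0\}$, with $\Gamma_0f=f'(0)$ and $\Gamma_1f=-f(0)$. Let $T_*=-d^2/dx^2$ on $H^2(0,\infty)$, with $\Upsilon_0g=g(0)$ and $\Upsilon_1g=g'(0)-g(0)$. Then
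\[
M(z)=\frac{\tan\sqrt z}{\sqrt z},\qquad \tau(z)=i\sqrt z-1 .
\]
For $\gl>0$ we have $\Theta=1$. The forms of $A_\Theta$ and $A_0$ are $\|f'\|^2-|f(0)|^2$ and $\|f'\|^2$, on the same domain. So $A_\Theta\le A_0$, and all hypotheses of \cite[Theorem 5.5]{BNRRW} hold for $\gl>0$ outside a discrete set. But $M(iy)\to0$, so $D_\Theta=1$ and
\[
R(\gl)=\sqrt\gl+\lim_{r\to\infty}R_r(\gl).
\]
The argument in \cite[Section 3]{BNRRW} uses the continuity of $\Gamma_0$ in the form norm of $A_\Theta$, which fails here.
\end{exa}

\begin{exa}
The uncorrected formula can hold without semiboundedness. On a bounded interval $(x_l,x_r)$ let $A_*f=-g'+vf$, where $g=f'/(2m)$, on its maximal domain. Put $\Gamma_0f=(f(x_l),f(x_r))$ and $\Gamma_1f=(g(x_l),-g(x_r))$. As in \cite{BNRRW}, the functions $m$, $1/m$, $v$ are real and bounded, but now the mass $m$ may change sign. We claim that $M(iy)^{-1}\to0$, so that \eqref{WE} holds for every external system.

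Otherwise there are $\epsilon>0$ and, for arbitrarily large $y$, functions $f\in\ker(A_*-iy)$ with $|\Gamma_1f|=1$ and $|\Gamma_0f|\ge\epsilon$. Integrate $f'=2mg$, $g'=(v-iy)f$ from an endpoint $x_0$ with $|f(x_0)|\ge|\Gamma_0f|/\sqrt2$. On the adjacent interval of length $cy^{-1/2}$, with $c$ small and fixed, this gives $\sup|f-f(x_0)|\le o(1)+\frac1{10}\sup|f|$. So $|f|\ge|\Gamma_0f|/2$ there, and
\[
|\Gamma_0f|\ge\imag(\Gamma_1f,\Gamma_0f)=y\|f\|^2\ge\tfrac c4\sqrt y\,|\Gamma_0f|^2 ,
\]
which is impossible for large $y$.
\end{exa}

\subsection{Lipschitz interfaces}

From now on $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain with outer unit normal $\nu$ and surface measure $d\sigma$. We put $\delta(x)=\operatorname{dist}(x,\bO)$, $\Omega'=\R^d\setminus\overline\Omega$ and $\Omega'_t=\Omega'\cap\{|x|<t\}$, where $t$ is large. The index $\bO$ refers to $L^2(\bO)$.

\begin{lem}\label{hs}
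Let $T_0$ be selfadjoint in $L^2(\Omega';\C^q)$, and let $\Upsilon$ be a linear map of $\dom T_0$ into a Hilbert space. Suppose that for some $s>0$ and all large $t$
\begin{equation}\label{locest}
\|g\|_{H^s(\Omega'_t)}+\|\Upsilon g\|\le C_t\bigl(\|g\|_{L^2(\Omega'_{t+1})}+\|T_0g\|_{L^2(\Omega'_{t+1})}\bigr),\quad g\in\dom T_0 .
\end{equation}
Then $\Upsilon E_{T_0}(\Delta)\in\sS_2$ for every bounded interval $\Delta$.
\end{lem}

\begin{proof}
Let $E=E_{T_0}(\Delta)$ and let $\chi_t$ denote restriction to $\Omega'_t$. The embedding of $H^s(\Omega'_t)$ in $L^2(\Omega'_t)$ belongs to $\sS_{p_0}$ for $p_0>d/s$. If $\chi_{t+1}E\in\sS_p$, then also $\chi_{t+1}T_0E\in\sS_p$, and \eqref{locest} gives $\chi_tE\in\sS_{p'}$ with $1/p'=1/p+1/p_0$. Starting from boundedness ($1/p=0$), finitely many steps give $\chi_tE\in\sS_2$ for all $t$. Now apply \eqref{locest} once more.
\end{proof}

\begin{lem}\label{layer}
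For $\phi\in C(\R^d)$ and $X\in C_c^1(\R^d;\R^d)$, as $y\to\infty$,
\[
y\int_\Omega e^{-y\delta}\phi\,dx\to\int_\bO\phi\,d\sigma,\qquad
y\int_\Omega e^{-y\delta}X\cdot\nabla\delta\,dx\to-\int_\bO X\cdot\nu\,d\sigma .
\]
\end{lem}

\begin{proof}
The second limit is the divergence theorem for $e^{-y\delta}X$. The Minkowski content of the compact rectifiable set $\bO$ equals its surface measure \cite[3.2.39]{Fe}. Hence $y\int_{\R^d}e^{-y\delta}dx\to2\sigma(\bO)$. Let $(m,m')$ be a weak cluster point of the pair of measures $ye^{-y\delta}dx$ on $\Omega$ and on $\Omega'$. Since $|\nabla\delta|=1$ a.e., the second limit gives $|\int X\cdot\nu\,d\sigma|\le\int|X|\,dm$ for all $X$. So $m\ge\sigma$, and likewise $m'\ge\sigma$. The total mass of $m+m'$ is at most $2\sigma(\bO)$, so $m=\sigma$.
\end{proof}

\subsection{Schr\"odinger operators}

Let $\mathcal A=-\operatorname{div}a\nabla+V$ on $\R^d$. Here $V\in L^\infty(\R^d)$ is real, and $a$ is a bounded, measurable, real symmetric and uniformly positive matrix function. Let $\fa$ be the corresponding form on $H^1(\Omega)$, and put
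\[
\cH=H^{1/2}(\bO),\qquad A_*=\mathcal A\upharpoonright\{f\in H^1(\Omega):\mathcal Af\in L^2(\Omega)\}.
\]
Let $\Gamma_0$ be the trace, which we use on all of $H^1(\Omega)$, and define $\Gamma_1f\in\cH$ by
\[
(\Gamma_1f,\Gamma_0v)_\cH=(\mathcal Af,v)-\fa[f,v],\qquad v\in H^1(\Omega).
\]
Define $T_*$, $\Upsilon_0$, $\Upsilon_1$ in the same way on $\Omega'$.

Green's identity is immediate, and $A_0$, $T_0$ are the Dirichlet operators. For $x_0<-\|V\|_\infty$ the Dirichlet problem for $\mathcal A-x_0$ is solvable for all data in $\cH$, so we have two generalized triplets. Coercivity shows that $M(x_0)$ and $\tau(x_0)$ are uniformly negative, so their sum is invertible. The operator $\widetilde L$ contains the selfadjoint realization of $\mathcal A$ in $L^2(\R^d)$ and hence equals it.

\begin{thm}\label{schr}
The internal system is confined and the external system is local. For a.e.\ $\gl$ at which $R(\gl)$ exists, \eqref{WE} holds in trace norm. For a.e.\ $\gl\in\R$, formula \eqref{Sr} holds with $\Theta=0$ and $X_r=W_r(\gl)$, that is, with the Neumann eigenfunctions of $\Omega$.
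\end{thm}

\begin{proof}
The internal system is confined by Rellich's theorem. Let $g=\gamma_T(x_0)h$. Take $\eta$ with $\eta=0$ for $|x|<t$, $\eta=1$ for $|x|>2t$ and $|\nabla\eta|\le1/t$. Testing the equation with $\eta^2g$ gives $\|\eta g\|\le Ct^{-1}\|g\|$. With Rellich's theorem this shows that $\gamma_T(x_0)$ is compact, and so is $\gamma_T(i)$. Estimate \eqref{locest} with $s=1$ and $\Upsilon=\Upsilon_1$ follows from Caccioppoli's inequality and from the definition of $\Upsilon_1$, used with test functions supported near $\bO$. So the external system is local.

Let $\Theta$ be the sum of a nonnegative and a compact selfadjoint operator. It is admissible by Lemma~\ref{krein}, since $M(x_0)$ is uniformly negative. By Ehrling's lemma, the form $\fa_\Theta[u,v]=\fa[u,v]+(\Theta\Gamma_0u,\Gamma_0v)_\cH$ satisfies
\begin{equation}\label{gard}
\fa_\Theta[u,u]\ge c\|u\|_{H^1}^2-C\|u\|^2 .
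\end{equation}
In particular $A_\Theta$ is semibounded from below. The function $u=\gamma_\Theta(z)h$ solves
\begin{equation}\label{weakeq}
\fa_\Theta[u,v]-z(u,v)=(h,\Gamma_0v)_\cH,\qquad v\in H^1(\Omega).
\end{equation}
Take $z=iy$, $y\ge1$, and $v=u$. The imaginary part gives $y\|u\|^2\le C\|h\|\|u\|_{H^1}$. The real part and \eqref{gard} then give $\|u\|_{H^1}\le C\|h\|$. Hence $u\to0$ weakly in $H^1(\Omega)$, and $N_\Theta(iy)h=\Gamma_0u\to0$ weakly. Thus $D_\Theta=0$.

This applies to $\Theta=0$, and also to $\Theta=-\real\tau(\gl)$, which differs from $-\tau(x_0)\ge0$ by a compact operator. The claims now follow from Proposition~\ref{local} and Theorems~\ref{main} and~\ref{single}(b).
\end{proof}

In computations the tail of the series is commonly approximated by that of a solvable model, as proposed by Buttle \cite{Bu}. The next theorem gives its leading term, which does not depend on the internal potential. For smooth boundaries and the Neumann condition, asymptotics of the type \eqref{count} below are known; see \cite{HHHZ}.

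\begin{thm}\label{rate}
Let $a=I$. For a.e.\ $\gl$ the operator $Z$ extends to a Hilbert--Schmidt operator $\widehat Z:L^2(\bO)\to\cH$. For a.e.\ $\gl$ at which $R(\gl)$ exists,
\[
R(\gl)=R_r(\gl)+\frac{2}{\pi\sqrt r}\,\widehat Z\widehat Z^*+o(r^{-1/2})\quad\text{in trace norm.}
\]
\end{thm}

\begin{proof}
Let $\iota:\cH\to L^2(\bO)$ be the embedding. We use Ne\v cas's theorem \cite[Theorem 4.24]{McL}: on a bounded Lipschitz domain, a function $u\in H_0^1$ with $\Delta u\in L^2$ has a square integrable normal derivative, of norm at most $C(\|u\|_{H^1}+\|\Delta u\|)$. After a cutoff, this gives $\Upsilon_1=\iota^*\partial_\nu$ on $\dom T_0$, and \eqref{locest} for $\Upsilon=\partial_\nu$ with values in $L^2(\bO)$. By Lemma~\ref{hs} and \eqref{imtau}, $Z^2=\iota^*P\iota$ for a.e.\ $\gl$, with $0\le P\in\sS_1$. Thus $\|Zh\|=\|P^{1/2}\iota h\|$, and $Z=\widehat Z\iota$ with $\widehat Z\in\sS_2$.

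Put $\Theta=-\real\tau(\gl)$. We claim that
\begin{equation}\label{ntd}
y\,\iota N_\Theta(-y^2)\iota^*\to I\quad\text{weakly in }L^2(\bO)\text{ as }y\to\infty .
\end{equation}
Fix $h\in L^2(\bO)$, and let $u=\gamma_\Theta(-y^2)\iota^*h$ and $\|u\|_y^2=\|\nabla u\|^2+y^2\|u\|^2$. The trace inequality $y\|u\|_\bO^2\le C\|u\|_y^2$, together with \eqref{gard} and \eqref{weakeq}, gives
\[
\|u\|_y=O(y^{-1/2}),\qquad \|yu\|_\bO=O(1).
\]
Also $\|e^{-y\delta}\|_{L^2(\Omega)}=O(y^{-1/2})$. For $\phi\in C^1(\R^d)$ insert $v=e^{-y\delta}\phi$ in \eqref{weakeq}. The trace of $v$ does not depend on $y$, so the term containing $\Theta$ is $O(y^{-1/2})$. We obtain
\[
(h,\phi)_\bO=\int_\Omega ye^{-y\delta}\bar\phi\,(yu-\nabla\delta\cdot\nabla u)\,dx+o(1).
\]
For $X\in C^1_c(\R^d;\R^d)$ the divergence theorem gives
\[
\int_\bO yu\bar\phi\,X\cdot\nu\,d\sigma=\int_\Omega ye^{-y\delta}\bar\phi\,X\cdot(\nabla u-yu\nabla\delta)\,dx+o(1).
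\]
The two integrands on the right differ by $ye^{-y\delta}\bar\phi\,(X+\nabla\delta)\cdot(\nabla u-yu\nabla\delta)$. The integral of this difference is bounded by
\[
C\Bigl(2y\int_\Omega e^{-2y\delta}\bigl(|X|^2+1+2X\cdot\nabla\delta\bigr)dx\Bigr)^{1/2},
\]
which tends to $C\|X-\nu\|_\bO$ by Lemma~\ref{layer}. Since $|X\cdot\nu-1|\le|X-\nu|$, we conclude that
\[
\limsup_{y\to\infty}|(yu-h,\phi)_\bO|\le C\|X-\nu\|_\bO ,
\]
with $C$ independent of $X$. The right side can be made arbitrarily small, and \eqref{ntd} follows.

Let $\mu=\sum_k|(h,\psi_k)_\bO|^2\delta_{\gl_k}$ with $h\neq0$. Since $D_\Theta=0$, relation \eqref{ntd} says that $\int(t+s)^{-1}d\mu(t)\sim\|h\|_\bO^2s^{-1/2}$ as $s\to\infty$. By the Tauberian theorem for the Stieltjes transform \cite[Theorem 1.7.4]{BGT}, this is equivalent to
\begin{equation}\label{count}
\mu((-\infty,r])\sim\frac2\pi\|h\|_\bO^2\sqrt r .
\end{equation}
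Integration by parts gives $\int_{t>r}(t-\gl)^{-1}d\mu\sim\frac2\pi\|h\|_\bO^2r^{-1/2}$. So $\sqrt r\,\iota(N_\Theta(\gl)-W_r(\gl))\iota^*\to\frac2\pi I$ weakly, and this family is bounded for large $r$. Apply Lemma~\ref{weak}(i) with $Y=\widehat Z$.
\end{proof}

\subsection{Dirac operators}

Let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting Hermitian $q\times q$ matrices with square $I$, and let $\cD=-i\alpha\cdot\nabla$. Let $V$ be a bounded measurable Hermitian matrix function on $\R^d$; it may include a mass term.

For real $y\ne0$ and $\phi\in L^2(\bO;\C^q)$ put
\[
\cE_y\phi=(\cD-iy)^{-1}(\phi\,d\sigma)=(\cD+iy)(-\Delta+y^2)^{-1}(\phi\,d\sigma).
\]
By duality with the trace theorem, $\cE_y$ is compact into $L^2(\R^d)$ and bounded into $H^{1/4}(\R^d)$. Moreover $\cE_y\phi-\cE_1\phi\in H^1(\R^d)$ and $\beta\cE_y=-\cE_{-y}\beta$.

We use the following standard facts on single layer potentials and their gradients on Lipschitz boundaries \cite{CMM,Ve,MT}. The nontangential maximal function of $\cE_1\phi$ has $L^2(\bO)$-norm at most $C\|\phi\|_\bO$. The nontangential limits from $\Omega$ and $\Omega'$ exist a.e., and
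\begin{equation}\label{jump}
(\cE_y\phi)_{\rm int}-(\cE_y\phi)_{\rm ext}=-i\alpha_\nu\phi,\qquad \alpha_\nu=\alpha\cdot\nu .
\end{equation}
The maximal estimate implies
\begin{equation}\label{strip}
\int_{\{\delta<t\}}|\cE_1\phi|^2dx\le Ct\|\phi\|_\bO^2,\qquad t>0 .
\end{equation}

Let $A_*=\cD+V$ on $H^1(\Omega;\C^q)+(\ran\cE_1)|_\Omega$, and define $T_*$ in the same way on $\Omega'$. Both domains are invariant under $\beta$. In a boundary chart, the traces of their elements on translates of $\bO$ converge in $L^2$. This defines their traces on $\bO$. With a partition of unity it also gives
\begin{equation}\label{gd}
(\cD f,g)_\Omega-(f,\cD g)_\Omega=(-i\alpha_\nu f,g)_\bO ,
\end{equation}
and the same formula with the opposite sign on $\Omega'$.

The matrix $B=-i\beta\alpha_\nu$ is a Hermitian involution which anticommutes with $\alpha_\nu$. Put $\Pi=(I+B)/2$, $\cH=\Pi L^2(\bO;\C^q)$ and, in terms of traces,
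\[
\Gamma_0f=\Pi f,\quad\Gamma_1f=-i\Pi\alpha_\nu f,\qquad
\Upsilon_0g=\Pi g,\quad\Upsilon_1g=i\Pi\alpha_\nu g .
\]
Such boundary maps are used in \cite{BHM}, and $A_0$, $T_0$ are operators of MIT bag type. For their selfadjointness on Lipschitz domains see also \cite{BHSS,BKMP}. What we need in addition is the limit \eqref{dlim}.

\begin{thm}\label{dirac}
These maps define a confined internal system and a local external system, and $\widetilde L=\cD+V$ on $H^1(\R^d;\C^q)$. For every admissible $\Theta$,
\begin{equation}\label{dlim}
\slim_{y\to+\infty}N_\Theta(iy)=(\Theta-i)^{-1}.
\end{equation}
Consequently, for a.e.\ $\gl$ at which $R(\gl)$ exists,
\begin{equation}\label{Rd}
R(\gl)=-Z\real\tau(\gl)\bigl(I+(\real\tau(\gl))^2\bigr)^{-1}Z+\lim_{r\to\infty}R_r(\gl)
\end{equation}
in trace norm. If $Z\ne0$, the sums over the positive and over the negative eigenvalues diverge separately. Formula \eqref{Sr} holds with $\Theta=-\real\tau(i)$.
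\end{thm}

\begin{proof}
Objects belonging to $V=0$ carry the superscript $0$.

\emph{Step 1: the triplets for $V=0$.}
Green's identity follows from \eqref{gd}, because $\Pi\alpha_\nu+\alpha_\nu\Pi=\alpha_\nu$. Fix a real $y\ne0$. Let $X$ and $X'$ be the spaces of traces of $\ker(A_*^0-iy)$ and $\ker(T_*^0-iy)$. For $f,f'\in\ker(A_*^0-iy)$, formula \eqref{gd} with $g=\beta f'$ gives $(Bf,f')_\bO=0$. So $X$, and likewise $X'$, is neutral for the form $[\cdot,\cdot]=(B\cdot,\cdot)_\bO$. By \eqref{jump}, $X+X'=L^2(\bO;\C^q)$. An element of $X^{[\perp]}\cap X'$ is therefore $[\cdot,\cdot]$-orthogonal to everything and vanishes. Hence $X=X^{[\perp]}$, and $X$ is closed.

Neutrality means $\|\Pi\phi\|=\|(I-\Pi)\phi\|$ on $X$, so $\Pi X$ is closed. If $h\in\cH$ is orthogonal to $\Pi X$, then $h\in X^{[\perp]}=X$ and $\|h\|^2=[h,h]=0$. Thus $\Gamma_0$ maps $\ker(A_*^0-iy)$ onto $\cH$. Solving in $H^1(\R^d)$ and correcting by an element of this kernel, we see that $A_0^0-iy$ is surjective. So $A_0^0$ is selfadjoint. The same argument works on $\Omega'$, and we have two generalized triplets. Neutrality and \eqref{weyl} also give
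\begin{equation}\label{iso}
\|M^0(iy)h\|=\|h\|,\qquad |y|\,\|\gamma^0(iy)h\|^2\le\|h\|^2 .
\end{equation}

For $k\in\cH$ write $-\cE_yk=f\oplus g$. By \eqref{jump}, $\Gamma_0f=\Upsilon_0g$ and $\Gamma_1f+\Upsilon_1g=k$. So $M^0(iy)+\tau^0(iy)$ is surjective. Its adjoint is surjective as well, so it is invertible, and
\begin{equation}\label{gE}
\gamma^0(i)h\oplus\gamma_T^0(i)h=-\cE_1\bigl(M^0(i)+\tau^0(i)\bigr)h .
\end{equation}
In particular, both $\gamma$-fields are compact.

\emph{Step 2: the potential.}
Adding $V$ preserves the triplet properties. We have
\[
\gamma(z)=\bigl(I-(A_0-z)^{-1}V\bigr)\gamma^0(z),\qquad M(z)-M^0(z)=-\gamma^0(\bar z)^*V\gamma(z),
\]
and similarly on $\Omega'$. So the $\gamma$-fields, $M-M^0$ and $\tau-\tau^0$ are compact, and by \eqref{iso}
\begin{equation}\label{pert}
\|M(iy)-M^0(iy)\|=O(1/y).
\end{equation}
The operator $M(i)+\tau(i)$ is injective and Fredholm of index zero, hence invertible. The operator $\widetilde L$ contains the selfadjoint operator $\cD+V$ on $H^1(\R^d;\C^q)$ and so equals it.

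By the closed graph theorem, the resolvents of $A_0$ and $T_0$ are bounded into $H^{1/4}$. Thus the internal system is confined, and
\[
\|g\|_{H^{1/4}(\Omega')}+\|\Upsilon_1g\|\le C\|(T_0-i)g\|,\qquad g\in\dom T_0 .
\]
Let $\eta\in C_c^\infty(\R^d)$ equal $1$ near $\overline\Omega$. Then $(1-\eta)g\in H^1(\R^d)$ by ellipticity, so $\eta g\in\dom T_0$. The last estimate, applied to $\eta g$, gives \eqref{locest}. So the external system is local.

\emph{Step 3: $M(iy)\to i$ strongly.}
Let $y>0$, $f=\gamma^0(iy)h$, $\phi\in C_c^1(\R^d;\C^q)$ and $v=e^{-y\delta}\phi$. By \eqref{gd},
\[
(i\alpha_\nu f,\phi)_\bO=(f,(\cD+iy)v)_\Omega,\qquad
(\cD+iy)v=e^{-y\delta}\bigl(\cD\phi+iy(I+\alpha\cdot\nabla\delta)\phi\bigr).
\]
Since $(I+\alpha\cdot\nabla\delta)^2=2(I+\alpha\cdot\nabla\delta)$, Lemma~\ref{layer} and \eqref{iso} give
\[
\limsup_{y\to\infty}|(\alpha_\nu f,\phi)_\bO|^2\le\|h\|^2\,\bigl((I-\alpha_\nu)\phi,\phi\bigr)_\bO .
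\]
As $\|f\|_\bO=\sqrt2\|h\|$, this extends by density to all $\phi\in L^2(\bO;\C^q)$. For $\phi=(I+\alpha_\nu)k$ with $k\in\cH$ the right side vanishes, and $(\alpha_\nu f,\phi)_\bO=(iM^0(iy)h+h,k)$. So $M^0(iy)\to i$ weakly. By \eqref{iso} the convergence is strong, and \eqref{pert} transfers it to $M$.

\emph{Step 4: $N_\Theta(iy)$ is bounded.}
Let $y\ge1$, $f=\gamma^0(iy)h$ and $u=\gamma^0(i)k$. The function $\chi=\min\{1,(y\delta-1)_+\}$ on $\Omega$ is Lipschitz with compact support, so
\[
0=\bigl(f,(\cD+iy)(\chi u)\bigr)=\bigl(f,\,i(1+y)\chi u-i(\alpha\cdot\nabla\chi)u\bigr).
\]
Both $1-\chi$ and $\nabla\chi$ vanish where $\delta>2/y$, and $|\nabla\chi|\le y$. With \eqref{strip} and \eqref{gE} we get
\[
|(f,u)|\le2\|f\|\,\|u\|_{L^2(\Omega\cap\{\delta<2/y\})}\le Cy^{-1/2}\|f\|\,\|k\| .
\]
By \eqref{weyl}, $M^0(iy)-M^0(-i)=i(1+y)\gamma^0(i)^*\gamma^0(iy)$. Hence, with $e=\|(\Theta-M^0(iy))h\|$,
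\[
\|(M^0(iy)-M^0(-i))h\|^2\le Cy\|f\|^2=C\imag(M^0(iy)h,h)\le Ce\|h\| .
\]
The operator $\Theta-M^0(-i)$ is an injective compact perturbation of $\Theta-M(-i)$, so it is invertible. Therefore $c\|h\|\le e+C(e\|h\|)^{1/2}$, and $e\ge c'\|h\|$ uniformly in $y\ge1$. By \eqref{pert}, $N_\Theta(iy)$ is bounded as $y\to\infty$.

Now \eqref{dlim} follows from Steps 3 and 4 and the identity
\[
N_\Theta(iy)-(\Theta-i)^{-1}=N_\Theta(iy)\bigl(M(iy)-i\bigr)(\Theta-i)^{-1}.
\]
So $\real D_\Theta=\Theta(I+\Theta^2)^{-1}$ and $\imag D_\Theta=(I+\Theta^2)^{-1}$. The remaining claims follow from Proposition~\ref{local}, Theorems~\ref{main} and~\ref{single}(a), and \eqref{dens}.
\end{proof}

\begin{exa}
The correction in \eqref{Rd} is already present for a free exterior. Let $d=1$, $q=2$, let $\Omega$ be an interval, and let $V=m\beta$ outside $\Omega$, with $m>0$. For $\gl>m$ the outgoing plane waves give $\tau(\gl)=\gl^{-1}\bigl(m+i\sqrt{\gl^2-m^2}\bigr)I$. Hence, whatever the potential in $\Omega$,
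\[
R(\gl)=-\frac{m\sqrt{\gl^2-m^2}}{\gl^2+m^2}\,I+\lim_{r\to\infty}R_r(\gl).
\]
\end{exa}

\end{document}
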